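\documentclass[aps,pra,onecolumn,longbibliography]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Spectrally pure state generation beyond the Gaussian limit from azimuth-graded isomorphs of KDP crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heralded photons of high spectral purity $P$ are a basic resource for photonic quantum information. Uniform isomorphs of potassium dihydrogen phosphate (KDP) provide $P\approx0.98$ or $0.82$ near a few wavelengths, and the purest down-conversion sources use poled crystals with a Gaussian nonlinearity profile. Here we show that the Gaussian profile is not optimal once the full dispersion of the crystal is kept. For designs with a regular limiting shape and interaction length $w$, every symmetric phase-matching curve leaves an impurity $1-P\ge(C_2-o(1))w^{-2}$, whatever the pump. An explicit skewed design gives $1-P=(C_4+o(1))w^{-4}$, and no regular design does better. Both constants are sharp and are obtained in closed form. We then realize the optimal design in the `KDP family' without poling, by stacking plates that share one optic axis and differ in azimuthal cut. A stack of length $L$ reaches $1-P=O(L^{-4}\ln^2L)$ in a fixed collection band wherever the pump group velocity lies between those of the two photons. According to published group-velocity data, this covers 952--1830 nm in deuterated KDP.
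\end{abstract}
\maketitle

\section{Introduction}

Many protocols in photonic quantum information processing rest on Hong-Ou-Mandel (HOM) interference between photons from separate sources. When the photons are heralded from spontaneous parametric down-conversion (SPDC), the visibility is limited by their spectral purity $P$. Unit purity requires a separable joint spectral amplitude (JSA). Narrow filters can enforce separability, but they lower the heralding efficiency \cite{MeyerScott}.

Two methods avoid narrow filters. The first is the choice of a group-velocity-matched (GVM) crystal \cite{Grice,URen05,Mosley}. Jin \emph{et al.} \cite{Jin} surveyed the isomorphs of KDP and found GVM points in eleven of them. Their calculated purities are 0.97--0.98 when one photon travels with the pump (GVM$_1$, GVM$_2$), and 0.82 at the symmetric point (GVM$_3$). The second method shapes the nonlinearity of a poled crystal so that the phase-matching function (PMF) becomes Gaussian \cite{Branczyk,Tambasco,Graffitti}. Poling patterns can also be optimized numerically \cite{Cui} or made to follow a complex target \cite{Schlosser}. With a Gaussian PMF and a Gaussian pump, Faleo \emph{et al.} \cite{Faleo} predicted a purity of 99.99\% in KTP and inferred an experimental upper bound of 99.93\%.

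The Gaussian target is supported by a theorem of Quesada and Bra\'nczyk \cite{Quesada}: if the phase mismatch is linear in frequency, only Gaussian functions give a separable JSA. They also showed numerically that group-velocity dispersion (GVD) spoils this separability. To our knowledge, the best purity that dispersion allows, and the design that attains it, have not been determined. In addition, the tetragonal KDP isomorphs have no ferroelectric domains, so poling is not available to them.

In this work we address both problems. Section II introduces a poling-free way to shape the nonlinearity. It then proves that a skewed PMF lowers the dispersion-limited impurity from order $w^{-2}$ to order $w^{-4}$, with matching lower bounds. Section III applies the result to the `KDP family', in the degenerate and nondegenerate cases and to HOM interference. Section IV discusses the size and limits of the improvement, and Sec.~V concludes. All results are analytical.

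\section{Theory}

\subsection{The basic characteristics of an azimuth-graded stack}

The KDP isomorphs are uniaxial crystals of point group $\bar42m$. Let the beam make an angle $\vartheta$ with the optic axis, and let $\psi$ be its azimuth about that axis. For the type-II process $e\to o+e$, the effective nonlinear coefficient is \cite{Dmitriev}
\begin{equation}
d_{\rm eff}=d_{36}\sin2\vartheta\,\cos2\psi .
\end{equation}
The linear permittivity does not depend on $\psi$.

Now cut plates with a common $\vartheta$ and different azimuths $\psi_j$, and contact them with their optic axes parallel. The stack has the linear optics of a single crystal. Its relative nonlinearity in plate $j$, however, is $g_j=\cos2\psi_j$, which can be any number in $[-1,1]$.

Sequences of crystals have been used to shape SPDC before \cite{DiGiuseppe,URen06}, and rotated layers have been used for phase matching \cite{Hong,BenHaim}. The point here is that the rotation is about the optic axis, so it changes the nonlinearity and leaves the dispersion untouched.

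\subsection{The principle of spectrally pure state generation with full dispersion}

We use the low-gain, collinear, plane-wave model of Ref.~\cite{Jin}. With signal and idler detunings $x$ and $y$, the JSA is
\begin{equation}
f(x,y)=\alpha(x+y)\,\phi\big(\Delta(x,y)\big),\qquad \phi(\Delta)=\int g(z)e^{i\Delta z}dz,
\end{equation}
\begin{equation}
\Delta(x,y)=k_s(x)+k_i(y)-k_p(x+y)-K,\qquad \Delta(0,0)=0 .
\end{equation}
Here $\alpha$ is the pump amplitude, $g$ is the envelope of the nonlinearity, and $K$ is its carrier wave number, which may be zero. The wave numbers are arbitrary smooth functions.

Photons are collected in a band $W=\{|x|,|y|\le\Omega\}$. This band stays fixed as the crystal is lengthened, so it becomes arbitrarily wide compared with the photons. We assume that, throughout $W$,
\begin{equation}\label{order}
k_i'(y)<k_p'(x+y)<k_s'(x).
\end{equation}
The opposite ordering is covered by exchanging signal and idler.

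Let $\lambda_1\ge\lambda_2\ge\dots$ be the Schmidt weights of $f$ on $W$, so that $P=\sum\lambda_j^2$. Put
\[
d=1-\lambda_1=\min_{u,v}\|f-u(x)v(y)\|^2/\|f\|^2 .
\]
Since $\lambda_1^2\le P\le\min(\lambda_1,\lambda_1^2+d^2)$, we have
\begin{equation}\label{Pd}
d\le1-P,\qquad 2d-2d^2\le1-P\le2d .
\end{equation}

At the central frequencies, define $\gamma=k_s'-k_i'$ and positive numbers $a,b$ by
\[
a^2=(k_s'-k_p')/\gamma,\qquad b^2=(k_p'-k_i')/\gamma,\qquad a^2+b^2=1 .
\]
The GVM$_1$, GVM$_2$ and GVM$_3$ conditions correspond to $a\to0$, $b\to0$ and $a=b$. The effect of dispersion turns out to be carried by one function with the dimension of length,
\begin{equation}\label{h}
h(x,y)=\frac{k_p''}{(k_s'-k_p')(k_p'-k_i')}+\frac{k_s''}{(k_s'-k_p')(k_s'-k_i')}+\frac{k_i''}{(k_p'-k_i')(k_s'-k_i')} .
\end{equation}
We write $h_0=h(0,0)$ and $h_1=(b^2\partial_x+a^2\partial_y)h(0,0)$. Thus $h_1$ is the derivative of $h$ with respect to pump frequency along the curve $\Delta=0$.

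For an interaction length $w$, put $\eps=1/w$ and
\begin{equation}
X=w\gamma a\,x,\quad Y=w\gamma b\,y,\quad U=bX+aY,\quad V=aX-bY,\quad V_\eps=w\Delta(x,y).
\end{equation}
The pair $(U,V)$ is an orthogonal transform of $(X,Y)$, and $U=w\gamma ab(x+y)$. The JSA becomes
\[
F_\eps=A_\eps(U)B_\eps(V_\eps)
\]
on the rescaled band $W_\eps$, and is zero outside it. Here $A_\eps$ is the rescaled pump and $B_\eps(t)\propto\phi(t/w)$.

We call a family of designs \emph{regular} if it has two properties.
\begin{enumerate}
\item The standard deviation of $z$ under the weight $|g|^2$ is at most $(1+o(1))w/\sqrt2$, the value for $g=e^{-z^2/2w^2}$.
\item Every sequence $w\to\infty$ has a subsequence along which the normalized $A_\eps$ and $B_\eps$ converge in $L^2(\mathbb R)$.
\end{enumerate}
This admits any fixed complex shapes stretched with $w$ that obey the length constraint. It also admits any corrections to them that tend to zero in norm, however rough they are and however slowly they vanish.

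\medskip
\noindent\textbf{Theorem.} \emph{Assume Eq.~\eqref{order}, and put}
\begin{equation}\label{C}
C_2=\frac{a^2b^2h_0^2}{8},\qquad C_4=\frac{h_1^2}{32\gamma^2(1-a^2b^2)} .
\end{equation}
\emph{(a) There is an explicit regular family with $1-P\le C_4w^{-4}+O(w^{-5})$. If $h_1=0$, it has $1-P=O(w^{-6})$.}

\noindent\emph{(b) Every regular family has $\liminf w^4(1-P)\ge C_4$.}

\noindent\emph{(c) Every regular family with $|\phi(-\Delta)|=|\phi(\Delta)|$ has $\liminf w^2(1-P)\ge C_2$. A Gaussian PMF with a suitable pump attains this value.}
\medskip

Part (c) covers every real envelope $g$ and every even complex one. In particular, it covers Gaussian targets, whether truncated or chirped, combined with any regular pump shaping.

\subsection{The obstruction to separability}

The proof uses three facts.

\emph{Coordinates.} By Eq.~\eqref{order}, $\partial_XV_\eps$ and $-\partial_YV_\eps$ lie between positive constants that do not depend on $w$. Hence $V_\eps$ is strictly monotonic along each line of constant $X$, $Y$ or $U$. Any two of $X,Y,U,V_\eps$ are therefore coordinates on the convex set $W_\eps$, with Jacobian bounded above and below. In particular,
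\begin{equation}\label{bilinear}
\|A(U)B(V_\eps)\|_{L^2(W_\eps)}\le C\|A\|\,\|B\| .
\end{equation}
Integration along a ray from the origin gives $V_\eps=\bar aX-\bar bY$, with $\bar a,\bar b$ between the same constants. So, for some $c>0$ and every $t$ between $V$ and $V_\eps$,
\begin{equation}\label{decay}
U^2+t^2\ge c\,(X^2+Y^2).
\end{equation}
Taylor's theorem gives $V_\eps=V+\eps Q+\eps^2Q_3+O(\eps^3(X^2+Y^2)^2)$. Here $Q_3$ is a cubic form and
\begin{equation}\label{Q}
Q=\beta_sX^2+\beta_iY^2-\beta_pU^2,\qquad
\beta_s=\frac{k_s''}{2\gamma^2a^2},\quad\beta_i=\frac{k_i''}{2\gamma^2b^2},\quad\beta_p=\frac{k_p''}{2\gamma^2a^2b^2}.
\end{equation}
Note that $h_0=2(\beta_s+\beta_i+\beta_p)$.

\emph{Polynomials.} Let $\partial_U=b\partial_X+a\partial_Y$ and $\partial_V=a\partial_X-b\partial_Y$, and define
\[
D_3=\partial_X\partial_Y\partial_V,\qquad D_4=D_3\partial_U .
\]
A polynomial is annihilated by $D_3$ exactly when it is a sum of one-variable polynomials in $X$, $Y$ and $U$. The same holds for $D_4$ with $X,Y,U,V$. Indeed, each directional derivative maps the forms of degree $j$ onto those of degree $j-1$. The kernel of $D_n$ in degree $j$ thus has dimension $\min(n,j+1)$. The $j$th powers of the $n$ linear forms lie in this kernel, and they span a space of that dimension by the Vandermonde determinant.

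For $\chi_0=\pi^{-1}e^{-X^2-Y^2}$, define the polynomials $T_n=(-1)^nD_n\chi_0/\chi_0$, of degree $n$. Then $D_nT_n$ is a constant, and integration by parts shows that it equals $N_n=\int\chi_0T_n^2$. The functions $\partial_X^j\partial_Y^k\chi_0/\chi_0$ are orthogonal for the weight $\chi_0$, with squared norms $2^{j+k}j!\,k!$. Since
\[
D_3=a\partial_X^2\partial_Y-b\partial_X\partial_Y^2,\qquad
D_4=ab\,\partial_X^3\partial_Y+(a^2-b^2)\partial_X^2\partial_Y^2-ab\,\partial_X\partial_Y^3,
\]
we obtain
\begin{equation}\label{N}
N_3=16,\qquad N_4=64(1-a^2b^2).
\end{equation}

\emph{An exact identity.} The operator $\mathcal D=\partial_x\partial_y(\partial_x-\partial_y)$ annihilates functions of $x$, of $y$ and of $x+y$. It therefore annihilates $\Delta$. For any smooth $\Psi$, the chain rule gives
\begin{align}
\mathcal D\Psi(\Delta)&=\Delta_x\Delta_y(\Delta_x-\Delta_y)\Psi'''+\big[\Delta_{xx}\Delta_y-\Delta_{yy}\Delta_x+2\Delta_{xy}(\Delta_x-\Delta_y)\big]\Psi''\nonumber\\
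&=\Delta_x\Delta_y(\Delta_x-\Delta_y)\,\big[\Psi'''+h\Psi''\big].\label{identity}
\end{align}
Separability thus requires $\Psi=\ln\phi$ to satisfy $\Psi'''+h\Psi''=0$. A Gaussian fails as soon as $h_0\ne0$. A cubic term can cancel $h_0$. No function of $\Delta$ can cancel the variation of $h$ along the curve $\Delta=0$, which is $h_1$.

Eliminating unknown functions in this way is Abel's method in web geometry \cite{Pereira}. That subject has also been applied to invariants of wave resonances \cite{Deconinck}.

To make the argument quantitative, take $\sigma\in\{0,1\}$ and
\begin{equation}\label{Phi}
\Phi(t)=\mu_0+\mu_1t-\tfrac12\zeta t^2+\tfrac16\sigma\eps\zeta h_0t^3 .
\end{equation}
On bounded sets, and together with all derivatives,
\[
\Phi(V_\eps)=\mu_0+\mu_1V-\tfrac12\zeta V^2+\eps p_1+\eps^2p_2+O(\eps^3),
\]
where $p_1$ and $p_2$ are polynomials of degree at most 3 and 4. In the rescaled variables, Eq.~\eqref{identity} reads
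\[
D_3\Phi(V_\eps)=\big[-ab+O(\eps)\big]\big[\Phi'''(V_\eps)+\eps h\Phi''(V_\eps)\big],
\]
with $h=h_0+\eps[h_1U/(\gamma ab)+\text{const}\cdot V]+O(\eps^2)$. The last bracket equals $-\eps\zeta h_0+O(\eps^2)$ for $\sigma=0$. For $\sigma=1$ it equals $\eps\zeta(h_0-h)+\eps^2\zeta hh_0V_\eps$. Comparing powers of $\eps$ gives
\begin{equation}\label{obstruction}
\sigma=0:\quad D_3p_1=ab\zeta h_0;\qquad\qquad
\sigma=1:\quad D_3p_1=0,\quad D_4p_2=\zeta h_1/\gamma .
\end{equation}

\subsection{The optimal pump and phase-matching functions}\label{design}

We prove part (a). Take $\sigma=\zeta=1$ and $\mu_0=\mu_1=0$, so that $p_1=-VQ+h_0V^3/6$. The coefficients of $X^2Y$ and $XY^2$ in $p_1+\nu U^3$ both vanish for
\begin{equation}
\nu=\frac{(b^2-a^2)\beta_p-b^2\beta_s+a^2\beta_i}{3ab}.
\end{equation}
With $A_1=\nu U^3$ we therefore have $p_1+A_1=u_1(X)+v_1(Y)$.

Next put $q=h_1T_4/(\gamma N_4)$. By Eq.~\eqref{obstruction}, $D_4(p_2-q)=0$. Matching coefficients then yields polynomials of degree at most four with
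\[
p_2+A_2(U)+B_2(V)=u_2(X)+v_2(Y)+q .
\]
Let $E[p,\tilde p]=1+\eps p+\eps^2(\tilde p+p^2/2)$, which is $e^{\eps p+\eps^2\tilde p}$ to second order. The design is
\begin{equation}\label{AB}
A_\eps(U)=e^{-U^2/2}E[A_1,A_2],\qquad B_\eps(t)=e^{-t^2/2}E[h_0t^3/6,\,B_2(t)] .
\end{equation}
It is regular, since both functions are Gaussians multiplied by polynomials that tend to 1. With $Z=z/w$, its leading terms are
\begin{equation}\label{lead}
\alpha\propto e^{-U^2/2}\Big[1+\frac{\nu}{w}U^3+\dots\Big],\qquad
g\propto e^{-Z^2/2}\Big[1+\frac{ih_0}{6w}(Z^3-3Z)+\dots\Big].
\end{equation}
The main change from the usual design is a weak cubic phase along the crystal.

Set $u=e^{-X^2/2}E[u_1,u_2]$ and $v=e^{-Y^2/2}E[v_1,v_2]$. By construction,
\[
F_\eps=u(X)v(Y)+\eps^2q\,e^{-(X^2+Y^2)/2}+\mathcal R
\]
on $W_\eps$, where $\mathcal R$ has no terms of order $\eps^2$ or lower. By Taylor's theorem and Eq.~\eqref{decay}, $|\mathcal R|$ is at most $\eps^3$ times a fixed polynomial times a fixed Gaussian. So $\|\mathcal R\|=O(\eps^3)$. Since $\|F_\eps\|^2=\pi+O(\eps)$,
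\[
\sqrt d\le\eps^2\,\frac{|h_1|}{\gamma\sqrt{N_4}}+O(\eps^3).
\]
Equations \eqref{Pd} and \eqref{N} now give part (a).

For a Gaussian PMF, take $\sigma=0$. By Eq.~\eqref{obstruction}, we can choose $A_1$ so that $p_1+A_1=u_1+v_1+abh_0T_3/N_3$. The same estimate at first order gives $1-P\le C_2w^{-2}+O(w^{-3})$. This is the attainability claim in part (c).

\subsection{The lower bounds}

We prove (b) and (c) together. The argument follows the compactness and linearization scheme familiar from stability theorems for inequalities \cite{Bianchi}. Put $m=2$ for (b) and $m=1$ for (c), and let $\sigma=m-1$ and $n=m+2$.

Choose a sequence along which $w^{2m}(1-P)$ tends to its lower limit. We may assume that this limit is finite, and that the normalized $A_\eps$ and $B_\eps$ converge to functions $A$ and $B$. We pass to further subsequences freely. Let $u_\eps v_\eps$ be the best product approximation to $F_\eps$. By Eq.~\eqref{Pd}, $\|F_\eps-u_\eps v_\eps\|=O(\eps^m)$.

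\emph{Step 1: the limit is Gaussian.} We have $F_\eps\to F_0=A(U)B(V)$ in $L^2$. This is clear from Eq.~\eqref{decay} for fixed continuous functions of compact support, and it follows in general from Eq.~\eqref{bilinear}. So $F_0$ is a normalized product $u_0(X)v_0(Y)$. After distributing a scalar between the factors, $u_\eps\to u_0$ and $v_\eps\to v_0$.

This forces $A$ and $B$ to be Gaussian \cite{Quesada}. We recall the argument in a form that allows chirps and shifts. The Bargmann transform preserves products and commutes with rotations. The entire functions $\mathcal A,\mathcal B$ that represent $A,B$ therefore satisfy $\partial_X\partial_Y\ln[\mathcal A(U)\mathcal B(V)]=0$ away from their zeros. Hence $(\ln\mathcal A)''=(\ln\mathcal B)''$ is a constant. Transforming back gives
\[
A=e^{\eta_0+\eta_1U-\zeta U^2/2},\qquad B=e^{\mu_0+\mu_1t-\zeta t^2/2},\qquad \kappa={\rm Re}\,\zeta>0 .
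\]
The rescaled profile belonging to $B$ has variance $1/[2\,{\rm Re}(1/\zeta)]$. By Fatou's lemma and the length constraint, this is at most $1/2$. Thus $\kappa\ge|\zeta|^2$, and so
\begin{equation}\label{kappa}
\kappa\le1 .
\end{equation}

In case (c) we now replace $A_\eps,B_\eps,u_\eps,v_\eps$ by their moduli. This cannot increase $\|F_\eps-u_\eps v_\eps\|$. All functions are then real, $B_\eps$ is even, $\mu_1=0$ and $\zeta=\kappa$.

\emph{Step 2: comparison with a reference design.} Fix $R>0$, and let
\[
O_\eps=\{|X|,|Y|,|U|,|V_\eps|<R\}.
\]
Let $O_0$ be the limiting octagon. Because $a,b<1$, there is a $\theta>0$ such that, for small $\eps$, the set $O_\eps$ contains the coordinate rectangles
\begin{equation}\label{strips}
\{|X|<R,\ |Y|<\theta R\},\qquad\{|U|<R,\ |V_\eps|<\theta R\}.
\end{equation}
It also contains the two rectangles obtained by exchanging $X$ with $Y$, and $U$ with $V_\eps$.

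For parameters near those of Step 1, put
\[
B^*=e^{\Phi},\qquad A^*=e^{\eta_0+\eta_1U-\zeta U^2/2+\sigma\eps A_1(U)} .
\]
When $\sigma=1$, we choose $A_1$, depending linearly on $p_1$, so that $p_1+A_1$ is a polynomial in $X$ plus a polynomial in $Y$. Equation \eqref{obstruction} allows this. On $O_\eps$,
\[
A^*(U)B^*(V_\eps)=u^*(X)v^*(Y)\big[1+\eps^mp_m+O(\eps^{m+1})\big],
\]
where $u^*$ and $v^*$ are exponentials of polynomials. On the interval $(-R,R)$, write
\[
A_\eps=A^*(1+r_1),\quad B_\eps=B^*(1+r_2),\quad u_\eps=u^*(1+r_3),\quad v_\eps=v^*(1+r_4).
\]
We adjust the parameters so that, in $L^2(-R,R)$,
\begin{equation}\label{orth}
r_1\perp\{1,t\},\qquad r_2\perp\{1,t,t^2\},\qquad r_3\perp1 .
\end{equation}
The first five conditions determine $(\eta_0,\eta_1,\mu_0,\mu_1,\zeta)$ by the implicit function theorem. Indeed, they hold at the limiting Gaussians, where their Jacobian is block triangular. Up to nonzero factors, its diagonal blocks are the Gram matrices of $\{1,t\}$ and $\{1,t,t^2\}$. In case (c) we keep the parameters real and $\mu_1=0$; then $r_2$ is even, and $r_2\perp t$ holds automatically. The last condition fixes the scalar shared by $u^*$ and $v^*$.

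The parameters tend to their limiting values, and $\delta=\sum_j\|r_j\|\to0$. Define $e_\eps=(F_\eps-u_\eps v_\eps)/(u^*v^*)$, whose norm on $O_\eps$ is $O(\eps^m)$. Equation \eqref{bilinear} bounds the product $r_1r_2$, and $\|r_3r_4\|\le\|r_3\|\|r_4\|$. Therefore, in $L^2(O_\eps)$,
\begin{equation}\label{lin}
e_\eps=\eps^mp_m+r_1(U)+r_2(V_\eps)-r_3(X)-r_4(Y)+O(\delta^2+\eps^m\delta+\eps^{m+1}).
\end{equation}

\emph{Step 3: $\delta=O(\eps^m)$.} Suppose instead that $\delta/\eps^m\to\infty$, and put $\tilde r_j=r_j/\delta$. Then
\begin{equation}\label{null}
\tilde r_1(U)+\tilde r_2(V_\eps)-\tilde r_3(X)-\tilde r_4(Y)\to0\quad\text{in }L^2(O_\eps).
\end{equation}
The weak limits $\rho_j$ of the $\tilde r_j$ satisfy $\rho_1(U)+\rho_2(V)=\rho_3(X)+\rho_4(Y)$ on $O_0$. Applying $\partial_X\partial_Y$ in the sense of distributions gives $\rho_1''(U)=\rho_2''(V)$, so both sides equal one constant. Equation \eqref{orth} now gives, in turn, $\rho_2=0$, $\rho_1=0$ and $\rho_3=\rho_4=0$.

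Next average Eq.~\eqref{null} over $|Y|<\theta R$ at fixed $X$, using the first rectangle in Eq.~\eqref{strips}. After a change of variable, the averages of $\tilde r_1$, $\tilde r_2$ and $\tilde r_4$ are inner products of a weakly null sequence with functions that converge in $L^2$. They tend to zero for each $X$, and they are uniformly bounded. By dominated convergence, $\|\tilde r_3\|\to0$. The other three rectangles give the same conclusion for $\tilde r_4$, $\tilde r_1$ and $\tilde r_2$. This contradicts $\sum_j\|\tilde r_j\|=1$.

\emph{Step 4: extraction of the constant.} By Step 3 and Eq.~\eqref{lin}, $e_\eps/\eps^m$ converges weakly on compact subsets of $O_0$ to a function
\[
e=p_m+\rho_1(U)+\rho_2(V)-\rho_3(X)-\rho_4(Y),
\]
with new limits $\rho_j$. Let $\chi$ be $|F_0|^2$ times a smooth radial cutoff supported inside the disc of radius $R$.

In case (b), all four $\rho_j$ integrate to zero against $D_4\chi$. In case (c), $\rho_1$, $\rho_3$ and $\rho_4$ integrate to zero against $D_3\chi$. So does $\rho_2$, because it is even while
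\[
\int D_3\chi\,dU=-ab\,\partial_V^3\int\chi\,dU
\]
is odd in $V$.

Let $\Gamma=D_np_m$, the constant given by Eq.~\eqref{obstruction}. Since $u^*v^*\to F_0$ uniformly on the disc, the Cauchy--Schwarz inequality gives
\[
|\Gamma|\int\chi=\Big|\int e\,D_n\chi\Big|\le\Big\|\frac{D_n\chi}{F_0}\Big\|\,\lim\eps^{-m}\sqrt d .
\]
The last limit does not depend on $R$. Let $R\to\infty$ and remove the cutoff. Then $\int\chi\to1$. Also $\|D_n\chi/F_0\|^2\to\kappa^nN_n$, because $|F_0|^2$ is a shifted and rescaled copy of $\chi_0$. By Eq.~\eqref{Pd},
\[
\lim w^{2m}(1-P)\ge\frac{2|\Gamma|^2}{\kappa^nN_n}
=\begin{cases}C_4\,|\zeta|^2/\kappa^4,&m=2,\\ C_2/\kappa,&m=1.\end{cases}
\]
Since $|\zeta|\ge\kappa$, Eq.~\eqref{kappa} completes the proof. \hfill$\square$

\section{Calculation for the `KDP family'}

\subsection{Realization with plates of fixed thickness}\label{stack}

The optimal envelope in Eq.~\eqref{lead} is complex, whereas the weights $g_j=\cos2\psi_j$ are real. As in quasi-phase matching, a carrier resolves this.

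Fix a plate thickness $\ell$. Detune the polar cut so that the material mismatch at the central frequencies is $K=\pi/2\ell$, and evaluate all dispersion parameters at this cut. Choose the fixed band $W$ so that $|\Delta|\le\pi/2\ell$ on it. Plates centered at $z=j\ell$, with $|j|\le M$, give
\begin{equation}
\phi_{\rm stack}(\Delta)=\ell S(\Delta)\sum_{|j|\le M}g_j\,i^je^{i\Delta j\ell},\qquad S(\Delta)={\rm sinc}\Big(\frac\pi4+\frac{\Delta\ell}2\Big).
\end{equation}
Let $\phi$ be the optimal PMF of Eq.~\eqref{AB}, and let $r$ be the quadratic Taylor polynomial of $1/S$ at zero. Let $G$ be the inverse Fourier transform of $r\phi$, which is $e^{-Z^2/2}$ times a polynomial with bounded coefficients. We choose
\begin{equation}\label{plates}
\cos2\psi_j=g_j\propto{\rm Re}\big[(-i)^jG(j\ell)\big],\qquad M=\Big\lceil\frac{3w}{\ell}\sqrt{\ln(w/\ell)}\Big\rceil,
\end{equation}
with the normalization $\max_j|g_j|=1$.

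Then $g_ji^j\propto G(j\ell)+(-1)^j\overline{G(j\ell)}$. By Poisson summation, the sum over all integers $j$ consists of copies of $r\phi$ centered at even multiples of $\pi/\ell$ and conjugated mirror images centered at odd multiples. On $|\Delta|\le\pi/2\ell$, the normalized PMF of the stack therefore differs from $B_\eps$ in three ways.
\begin{enumerate}
\item The noncentral copies contribute $O(e^{-cw^2})$ for some $c>0$.
\item The factor $Sr=1+O(\Delta^3)$ contributes $O(\eps^3)$ in $L^2(dt)$.
\item The omitted plates contribute, pointwise, $O(\eps^{9/2})$ times a power of $\ln w$. The range of $t$ has length $O(w)$, so this is also $O(\eps^3)$ in $L^2(dt)$.
\end{enumerate}
By Eq.~\eqref{bilinear}, these errors can be absorbed into the remainder $\mathcal R$ of Sec.~\ref{design}. The stack has length $L=(2M+1)\ell\simeq6w\sqrt{\ln(w/\ell)}$, and it satisfies
\begin{equation}\label{main}
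1-P\le\frac{C_4}{w^4}+O(w^{-5})=O\Big(\frac{\ln^2L}{L^4}\Big).
\end{equation}

Any regular family confined to a length $L$ has $w=O(L)$, since its rescaled profile cannot shrink to a point. When $h_1\ne0$, Eq.~\eqref{main} is thus optimal in $L$ up to the logarithmic factor. When $h_0\neq0$, every regular design with a symmetric phase-matching curve is limited to order $L^{-2}$.

\subsection{Wavelength degenerate case}

In these negative uniaxial crystals the ordinary signal is slower than the extraordinary idler. The ordering \eqref{order} then holds at every GVM$_3$ point. Along the degenerate tuning curve it can be lost only at a GVM$_1$ or GVM$_2$ point. Taking the list of such points in Ref.~\cite{Jin} as complete, we obtain the bands in Table~\ref{bands}. Equation \eqref{main} holds at every interior wavelength. For DKDP and DADP the band contains both 1310 nm and 1550 nm.

\begin{table}[h]
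\centering
\begin{tabular}{l|l}
\hline\hline
Crystal & Degenerate wavelengths covered (nm)\\
\hline
DKDP & 952 to 1830\\
DADP & 928 to 1738\\
KDP & 830 to beyond 1102\\
ADP & 822 to beyond 1082\\
ADA & 922 to beyond 1210\\
DADA & 1044 to beyond 1482\\
DRDA & 1092 to beyond 1454\\
RDA, RDP, DRDP & intervals around 1296, 1156, 1278\\
KDA & an interval adjoining 934\\
\hline\hline
\end{tabular}
\caption{\label{bands}Bands implied by the GVM points in Table I of Ref.~\cite{Jin}. GVM$_1$ and GVM$_2$ endpoints are excluded and are taken to be simple crossings. The value 928 nm is twice the pump wavelength listed there.}
\end{table}

The constants in Eq.~\eqref{C} are generically nonzero. Equation \eqref{h} shows that $h_0>0$ whenever all three waves have normal GVD. Near a GVM$_1$ point it gives, to leading order,
\[
h_0\simeq\frac{k_p''+k_s''}{\gamma^2a^2},\qquad h_1\simeq\frac{(k_p'')^2-(k_s'')^2}{\gamma^3a^4}.
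\]
If $|k_p''|\ne|k_s''|$ at that point, neither quantity vanishes identically. With analytic Sellmeier equations, their zeros in the band are then isolated.

A modest stack already improves on the uniform crystal, even without the carrier and the skew. Take $K=0$ and a Gaussian pump. Let $g$ be the plate-by-plate average of $g_0=\pi^{-1/4}e^{-Z^2/2}$ over $N$ equal plates covering $|z|\le L/2$.

To first order in the dispersion, and with no spectral window at all, the JSA is $A(U)B(V)$. The function $g$ is an orthogonal projection of $g_0$. So the squared overlap of the normalized JSA with the separable Gaussian is $1-\|g_0-g\|^2$, and this is a lower bound for $\lambda_1$. Apply the Poincar\'e inequality on each plate, use $\|g_0'\|^2=1/2$, and add the truncated tails. This gives
\begin{equation}\label{finite}
P\ge\Big[1-\frac{L^2}{2\pi^2N^2w^2}-{\rm erfc}\Big(\frac L{2w}\Big)\Big]^2 ,
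\end{equation}
whenever the bracket is positive. For $N=20$ and $L=5w$, we get $P>0.992$. For $N=64$ and $L=6w$, we get $P>0.999$. These first-order bounds hold throughout Table~\ref{bands}, including the GVM$_3$ points where the uniform crystal gives 0.82.

\subsection{Wavelength nondegenerate case}

The proofs do not use degeneracy, so Eq.~\eqref{main} holds for any phase-matched pair of wavelengths obeying Eq.~\eqref{order}. Reference \cite{Jin} reports nondegenerate GVM$_1$ points in RDA (764 and 1630 nm), DRDP (744 and 1526 nm) and KDA (787 and 1531 nm). Wherever the matched group velocities cross at such a point, one side of it has the required ordering. Our design applies on that side.

\subsection{HOM interference between independent sources}

Two identical sources herald the same state $\rho$. Their ideal HOM visibility is ${\rm Tr}\rho^2=P$, for either the signals or the idlers \cite{Mosley}. Equation \eqref{main} therefore gives a visibility of $1-O(L^{-4}\ln^2L)$. The Theorem gives the corresponding limits for all regular designs.

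\section{Discussions}

The two improvements have very different sizes. Grading the azimuth removes the sinc side lobes and acts at the percent level, as Eq.~\eqref{finite} shows. The skew removes the smaller error that remains in a perfect Gaussian crystal. The coefficient of that error can be written as
\[
C_2=\frac{(k_p''+b^2k_s''+a^2k_i'')^2}{8\gamma^4a^2b^2}.
\]
For illustration, take the sum in the numerator to be $100$ fs$^2$/mm, with $\gamma=100$ fs/mm, $a=b$ and $w=1$ mm. Then $C_2/w^2=5\times10^{-5}$. The term grows for shorter crystals and toward the ends of each band. We have not evaluated $h_0$ and $h_1$ from the Sellmeier equations of individual crystals.

The Theorem is not specific to KDP. It applies equally to the envelope of a poled crystal. Equation \eqref{AB} can therefore replace the Gaussian target in algorithms that accept complex profiles \cite{Schlosser}.

The Theorem is asymptotic, and its constants are not uniform as $a$ or $b$ tends to zero. The lower bounds concern regular families in a medium whose linear dispersion does not vary along the beam. They do not cover designs with no limiting shape, or superlattices with dispersive spacers \cite{URen06}.

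The model neglects absorption, focusing, multi-pair emission and fabrication errors. In practice these may dominate the dispersive term. Tapering the nonlinearity also lowers the pair rate at a given length and pump energy. The carrier of Sec.~\ref{stack} sends part of the emission into bands outside $W$, as the unused orders of a poled crystal do. Rotating the azimuth also switches on the type-I coefficient. Both kinds of emission must be rejected by the collection optics.

\section{Conclusion}

We have determined the dispersion-limited spectral purity of regular SPDC designs whose pump group velocity lies between those of the two photons. Gaussian and all other symmetric phase-matching curves are limited to an impurity $C_2w^{-2}$. A skewed design reaches $C_4w^{-4}$, and this is optimal, including the constant. Azimuth-graded stacks realize the optimal design in the KDP isomorphs without poling. They replace the purities of 0.98 and 0.82 near particular GVM points by a purity of $1-O(L^{-4}\ln^2L)$ over continuous bands from the near infrared to the telecom range.

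\end{document}
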